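\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\bl}{bl}

\title{Inapproximability of VC Dimension and Littlestone's Dimension\\ from Exact Clique and Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
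\maketitle

\begin{abstract}
The VC Dimension and Littlestone's Dimension of a concept class, given as a binary matrix with $N$ entries, can be computed in time $N^{O(\log N)}$. Earlier proofs that they are hard to approximate are randomized, and start from 3SAT or from planted clique. We give deterministic reductions, for both dimensions at once, from exact worst-case problems over large alphabets.

If $k$-Clique cannot be solved in time $2^{k^{1-\Omega(1)}\polylog n}$, then neither dimension has a polynomial-time $(\log N)^{1-\varepsilon}$-approximation. Under the analogous hypothesis for binary constraint satisfaction, a $(\log N)^{\beta}$-approximation requires time $N^{(\log N)^{1-\beta-o(1)}}$ for every $0<\beta<1$, which is optimal. Both hypotheses follow from the Satisfiability Hypothesis, and neither is known to imply it.
\end{abstract}

\section{Introduction}

How many examples, or how many mistakes, does it take to learn a concept class? In the PAC model the answer is governed by the VC Dimension~\cite{VC71}, and in the online model by Littlestone's Dimension~\cite{Lit88}. We study the task of computing these numbers when the class is given in full, as a binary matrix with $N$ entries. Neither number exceeds $\log N$, and one can test whether either is at least $d$ in time $N^{O(d)}$ (see~\cite[Appendix A]{MR17} for Littlestone's Dimension). Stopping the search at $d=\lceil(\log N)/\alpha\rceil$ gives an $\alpha$-approximation in time $N^{O(1+(\log N)/\alpha)}$.

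Manurangsi and Rubinstein~\cite{MR17} proved that, under the randomized Exponential Time Hypothesis (ETH), time $N^{(\log N)^{1-o(1)}}$ is needed to approximate the VC Dimension within $2-o(1)$, or Littlestone's Dimension within some constant larger than $1$. They asked whether this holds for larger factors, and whether their reduction can be derandomized. Manurangsi~\cite{Man23} reached nearly logarithmic factors, again with randomized reductions. Under ETH, his time bound for constant factors is about $N^{(\log N)^{1/3}}$.

Recent preprints refute ETH~\cite{Ope26,Ant26}. The older Satisfiability Hypothesis (SH), which says that 3SAT formulas of size $m$ need time $2^{m^{1-o(1)}}$, remains plausible~\cite{SH90,MIT26}. Still, it is natural to ask whether the hardness of these two dimensions has to rest on the exact complexity of 3SAT.

In this work we answer both questions of~\cite{MR17} while starting from more general problems. Say that a reduction has \emph{gap $\alpha$} if it outputs a concept class and a number $d$ such that
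\begin{itemize}
\item on YES instances, the VC Dimension is greater than $\alpha d$;
\item on NO instances, Littlestone's Dimension is at most $d$.
\end{itemize}
The VC Dimension never exceeds Littlestone's Dimension, so an $\alpha$-approximation of either one tells the two cases apart. Our main result is unconditional. The inputs in it have no gap of their own.

\begin{theorem}[Reductions]\label{thm:red}
There are deterministic reductions with gap $\alpha$
\begin{enumerate}
\item[(a)] from $k$-Clique on $n$-vertex graphs, for every integer $1\le\alpha\le k$, in time
\[ n^{\alpha^{1/3}k^{2/3}\cdot\polylog(k\log n)}; \]
\item[(b)] from satisfiability of binary constraint satisfaction problems (2CSPs) with $m$ constraints and alphabet size $n$, for every integer $1\le \alpha\le m$, in time
\[ n^{\sqrt{\alpha m}\cdot\polylog(m\log n)}. \]
\end{enumerate}
\end{theorem}

To derive lower bounds, we only need to assume that exhaustive search cannot be improved by a power of the parameter.

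\begin{hypothesis}\label{hyp:clique}
There are no constants $\delta>0$ and $C$ such that $k$-Clique can be decided in time $2^{O(k^{1-\delta}\log^C n)}$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:csp}
There are no constants $\delta>0$ and $C$ such that satisfiability of 2CSPs with $m$ constraints and alphabet size $n$ can be decided in time $2^{O(m^{1-\delta}\log^C n)}$.
\end{hypothesis}

\begin{theorem}[Hardness from Clique]\label{thm:clique}
Assume Hypothesis~\ref{hyp:clique}. For all constants $0<\beta<1$ and $0\le\theta<(1-\beta)/2$, neither dimension can be approximated within $(\log N)^\beta$ in time $N^{O((\log N)^\theta)}$.
\end{theorem}

\begin{theorem}[Optimal Hardness from 2CSP]\label{thm:csp}
Assume Hypothesis~\ref{hyp:csp}. For all constants $0<\beta<1$ and $0\le\theta<1-\beta$, neither dimension can be approximated within $(\log N)^\beta$ in time $N^{O((\log N)^\theta)}$.
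\end{theorem}

Truncated search achieves $\theta=1-\beta$, so Theorem~\ref{thm:csp} is tight for every $\beta$. Letting $\beta$ tend to $0$, it gives the time bound of~\cite{MR17} for every constant factor and for both dimensions.

We also relate the two dimensions to \textsc{Log-Clique}~\cite{PY96,FK97}, the problem of deciding whether an $n$-vertex graph has a clique of size $\lceil\log n\rceil$. No $n^{o(\log n)}$-time algorithm is known for it.

\begin{theorem}[Relation to \textsc{Log-Clique}]\label{thm:log}
\leavevmode
\begin{enumerate}
\item[(a)] If either dimension has a polynomial-time constant-factor approximation, then \textsc{Log-Clique} can be solved in time $n^{(\log n)^{2/3+o(1)}}$. A polynomial-time $(\log N)^\beta$-approximation with $0<\beta<1/2$ gives time $n^{(\log n)^{(2+\beta)/(3-\beta)+o(1)}}$, which is still $n^{o(\log n)}$.
\item[(b)] If \textsc{Log-Clique} is in $\mathsf{BPP}$, then for every $\varepsilon>0$ the VC Dimension has a randomized polynomial-time $(2+\varepsilon)$-approximation.
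\end{enumerate}
\end{theorem}

\subsection{Discussion}

SH implies Hypothesis~\ref{hyp:csp}, because the clause--variable game of a 3CNF formula is a 2CSP of linear size over a constant alphabet. Hypothesis~\ref{hyp:csp} implies Hypothesis~\ref{hyp:clique}, because a 2CSP becomes an $m$-Clique instance with one vertex for each constraint and each pair of labels satisfying it. We know of no implication in the other direction. Writing a constraint over an alphabet of size $n$ as a formula can take $\poly(n)$ clauses, whereas the hypotheses forgive only $\polylog n$ factors in the exponent.

In fact both hypotheses follow from statements about quasi-polynomial time. For example, Hypothesis~\ref{hyp:clique} holds if, for every constant $c$, detecting cliques of size $k=\lceil\log^c n\rceil$ takes time $n^{k^{1-o(1)}}$. As far as we know, this could be true even if 3SAT had a $2^{m^{o(1)}}$-time algorithm. The randomized versions of the hypotheses give the same lower bounds against randomized algorithms.

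Theorem~\ref{thm:log}(b) shows that some assumption about Clique is unavoidable for the VC Dimension beyond the factor $2$. The weakest possible one is that \textsc{Log-Clique} has no polynomial-time algorithm. We do not reach it: part (a) needs the exponent of \textsc{Log-Clique} to exceed $(\log n)^{2/3+o(1)}$.

\subsection{Techniques}

The reductions pass through an intermediate problem that we call a \emph{block system}. Its variables are bits, divided into $r$ blocks of length $\lambda$. Each block must belong to an arbitrary given set of admissible strings. In addition, there are $r\lambda$ constraints of constant arity that may cross blocks.

\paragraph{Creating a gap}
The PCP theorem cannot be applied directly to our inputs, since the proof would be as long as the truth tables of the constraints. We keep the truth tables out of the PCP. We pass a curve through the label pairs of all the constraints and tabulate its points. A single violated constraint then makes half of the rows of the table fail a check that looks at one row only. These checks depend on the truth tables, and they become the admissible sets. The remaining claim, that the table comes from a curve of the right form, has a small circuit and is handled by a PCP of proximity. For Clique we save further by grouping vertices: the number of non-edges inside two groups has degree $O(\log n)$, however large the groups are.

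\paragraph{Turning the gap into a dimension}
An element of the universe assigns admissible values to a few blocks. A concept has a seed of $t\gg\alpha r$ bits. The seed selects which constraints to test, and also which elements the concept may contain. For each block, the concept stores the tested bits and a residue modulo a prime that \emph{encodes the set of tested positions}. Thus two different values of one block can both agree with the concept only if that set lies in a short list. This lets an online learner finish with $O(r\log\lambda)$ mistakes in the NO case. The two hitting-set families that we need are small enough to be found by the method of conditional expectations.

\subsection{Related Work}

Papadimitriou and Yannakakis~\cite{PY96} showed that the exact VC Dimension is $\mathsf{LOGNP}$-complete, and Frances and Litman~\cite{FL98} transferred the hardness to Littlestone's Dimension. Mossel and Umans~\cite{MU02} studied approximation for classes described by circuits, using dispersers. The proof of Theorem~\ref{thm:log}(b) is a scaled-down analogue of their Arthur--Merlin upper bound.

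The closest works are~\cite{MR17} and~\cite{Man23}. From~\cite{MR17} we take the idea of letting elements carry partial assignments while concepts carry seeded tests, as well as the square-root scaling of birthday repetition~\cite{AIM14}. From~\cite{Man23} we take the joint gap problem for the two dimensions, and the strategy of predicting $0$ until few concepts remain and then halving. That paper also rules out polynomial-time $o(\log N)$-approximation under Gap-ETH or under the Strongish Planted Clique Hypothesis. Under the latter, which is an average-case assumption, it proves an $N^{\Omega(\log N)}$ time bound for constant factors. These conclusions are sharper than ours in their lower-order terms.

Our algebraic tools are classical: low-degree extensions and curves~\cite{BF90,BFLS91}, and testing many equations by one divisibility condition~\cite{BS08,GGPR13}. Grouping variables and adding up the violated constraints is as in~\cite{Wil05}. Fingerprints were used for parameterized inapproximability in~\cite{KLM19}, and encodings combined with PCPs of proximity in~\cite{GLRSW24}, which starts from 3SAT. Gap-creating reductions from exact Clique are known for Clique itself; see~\cite{CLZ26} and its references.

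\section{Preliminaries}

Logarithms are to base $2$, and $\polylog(x)$ stands for $O(\log^{c}(x+2))$ with an absolute constant $c$. A concept class $\cC$ is a collection of subsets of a finite universe $\cU$, with repetitions allowed, and $N=|\cU|\cdot|\cC|$.

\begin{definition}[VC Dimension]
A set $S\subseteq\cU$ is \emph{shattered} if each of its subsets equals $S\cap C$ for some $C\in\cC$. The largest size of a shattered set is $\VC(\cC)$.
\end{definition}

We use Littlestone's characterization of his dimension~\cite{Lit88} as the definition.

\begin{definition}[Littlestone's Dimension]
An online learner receives elements of $\cU$ one at a time. For each, it predicts whether the element belongs to an unknown target $C\in\cC$, and is then told the answer. The number $\LS(\cC)$ is the least $d$ such that some deterministic learner, of unbounded running time, makes at most $d$ mistakes for every target and every sequence.
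\end{definition}

We have $\VC(\cC)\le\LS(\cC)\le\log|\cC|$, and we give the empty class dimension $0$. An \emph{$\alpha$-approximation} of a quantity $x$ is a number in $[x/\alpha,x]$.

\subsection{Constraint Satisfaction and PCPs of Proximity}

A 2CSP consists of variables ranging over an alphabet of size $n\ge 2$, and $m$ constraints. Each constraint names two variables and lists the pairs of values allowed for them. We assume that every variable occurs in a constraint.

We use the following theorem of Dinur, which builds on~\cite{BS08}. The notion is due to~\cite{BGHSV06,DR06}. We have written the constant-size alphabet of the original statement in binary.

\begin{theorem}[Short assignment testers {\cite[Section 9]{Din07}}]\label{thm:pcpp}
There are constants $a\in\mathbb{N}$ and $0<\varepsilon_0\le1$ and a deterministic polynomial-time algorithm with the following behavior. Given a satisfiable Boolean circuit $\Phi$ of size $S$ with input bits $x$, it outputs a list of at most $S\polylog(S)$ constraints. Each constraint reads at most $a$ bits among $x$ and some auxiliary bits $y$. Moreover:
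\begin{itemize}
\item if $\Phi(x)=1$, then some $y$ satisfies all the constraints;
\item if $x$ has relative Hamming distance at least $\delta$ from every input accepted by $\Phi$, then for every $y$ at least an $\varepsilon_0\delta$ fraction of the constraints is violated.
\end{itemize}
\end{theorem}

The constants $a$ and $\varepsilon_0$ are fixed for the rest of the paper.

\subsection{Useful Lemmata}

\begin{fact}[Fast polynomial arithmetic {\cite[Chapter 10]{GG13}}]\label{fact:fft}
Let $q$ be a prime and fix $h$ distinct points of $\F_q$. For polynomials of degree less than $h$, both evaluation at these points and interpolation from them have Boolean circuits of size $h\polylog(q)$. The circuits can be constructed in time $\poly(q)$.
\end{fact}

The next lemma is a standard use of conditional expectations.

\begin{lemma}[Hitting sets]\label{lem:hit}
Let $\cF$ be a nonempty family of subsets of a finite set $\Omega$, each of size at least $\gamma|\Omega|$, and let $X\ge2$ be an integer. In deterministic time $\poly(X,|\cF|,|\Omega|,1/\gamma)$ one can find sets $H_1,\dots,H_X\subseteq\Omega$, each of size at most $\lceil(\ln X)/\gamma\rceil$, such that every $F\in\cF$ is disjoint from at most $\log|\cF|+2$ of them.
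\end{lemma}

\begin{proof}
Form each $H_i$ from $\lceil(\ln X)/\gamma\rceil$ independent uniform samples. It is disjoint from a given $F$ with probability at most $1/X$. Let $\mu_F$ count the sets disjoint from $F$. Then $\mathbb{E}[2^{\mu_F}]\le(1+1/X)^X<4$, so $\sum_F2^{\mu_F}$ has expectation less than $4|\cF|$. After some samples are fixed, the conditional expectation of this sum is a sum of $|\cF|$ products of $X$ explicit rational numbers. We can therefore fix the samples one at a time without increasing it. At the end, $2^{\mu_F}<4|\cF|$ for every $F$.
\end{proof}

\section{From Exact Instances to Block Systems}\label{sec:block}

We treat Clique and 2CSP together, as special cases of the following problem.

\begin{definition}[Polynomial CSP]
A \emph{polynomial CSP} with parameters $(m,v,D)$, all positive integers, has variables $w_1,\dots,w_s\in\{0,1\}^v$, where $s\le2m$, and constraints
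\[ P_e(w_{i_e},w_{j_e})=0\qquad(e\in[m]). \]
Each $P_e$ is a multilinear integer polynomial in $2v$ variables, given by its coefficients. It has degree at most $D$, and its values on Boolean inputs lie in $\{0,\dots,4v^2\}$.
\end{definition}

\begin{definition}[Block system]
An \emph{$(r,\lambda)$-block system} has $r$ blocks of $\lambda$ Boolean variables each, sets $S_1,\dots,S_r\subseteq\{0,1\}^\lambda$, and a list of exactly $r\lambda$ constraints that read at most $a$ variables each. Under an assignment, block $j$ is \emph{admissible} if its value lies in $S_j$.

The system is \emph{satisfiable} if some assignment makes every block admissible and satisfies every constraint. It is \emph{$\gamma$-far} if every assignment has at least $\gamma r$ inadmissible blocks or violates at least $\gamma r\lambda$ constraints.
\end{definition}

\begin{theorem}\label{thm:block}
Given a polynomial CSP with parameters $(m,v,D)$ and an integer $r\ge1$, one can deterministically construct an $(r,\lambda)$-block system and a number $\gamma\ge1/\polylog(mvDr)$ with the following properties.
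\begin{itemize}
\item (Size) $\lambda\le(v+Dmv/r)\polylog(mvDr)$, and the running time is $2^{O(\lambda)}\poly(m,D,r)$.
\item (Completeness) If the CSP is satisfiable, then so is the block system.
\item (Soundness) Otherwise, the block system is $\gamma$-far.
\end{itemize}
\end{theorem}

\subsection{Spreading One Violation over Many Rows}

Let $\Delta=(D+1)m$, and let $\rho$ be the least multiple of $r$ with $\rho\ge2\Delta$. Let $q$ be the least prime larger than $\max(\rho,4v^2+2)$. We work over $\F_q$. On Boolean inputs, $P_e$ vanishes modulo $q$ exactly when it vanishes over the integers.

Let $L_1,\dots,L_m\in\F_q[X]$ be the Lagrange polynomials for the points $1,\dots,m$, and put $Z(X)=\prod_{e\in[m]}(X-e)$. For an assignment $w$, define two curves in $\F_q^v$ and one polynomial:
\[
A_w(X)=\sum_{e}L_e(X)\,w_{i_e},\qquad
B_w(X)=\sum_{e}L_e(X)\,w_{j_e},\qquad
R_w(X)=\sum_{e}L_e(X)\,P_e\big(A_w(X),B_w(X)\big).
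\]
For $z\in[\rho]$, call a triple $(x,x',c)\in\F_q^v\times\F_q^v\times\F_q$ \emph{good for $z$} if
\[ \sum_eL_e(z)\,P_e(x,x')=Z(z)\,c. \]
For a polynomial $Q\in\F_q[X]$ of degree less than $Dm$, the \emph{$z$-th triple of $(w,Q)$} is $(A_w(z),B_w(z),Q(z))$.

\begin{lemma}\label{lem:rows}
If $w$ satisfies the CSP, then for some $Q$ the $z$-th triple of $(w,Q)$ is good for every $z\in[\rho]$. If $w$ does not, then for every $Q$ it is good for at most $\rho/2$ values of $z$.
\end{lemma}

\begin{proof}
The $z$-th triple is good exactly when $z$ is a root of $R_w-ZQ$. We have $\deg R_w\le(D+1)(m-1)<\Delta$, and $R_w(e)=P_e(w_{i_e},w_{j_e})$ for $e\in[m]$. If $w$ is satisfying, then $Z$ divides $R_w$, and we take $Q=R_w/Z$. Otherwise $R_w-ZQ$ is nonzero at some $e\in[m]$. Its degree is less than $\Delta\le\rho/2$, which bounds its number of roots.
\end{proof}

\subsection{The Reduction}

Encode a triple as follows. Regard its $2v+1$ entries as the coefficients of a polynomial, evaluate this polynomial at $1,\dots,4v+2$, and write each value with $\lceil\log q\rceil$ bits. The encodings of two different triples differ in more than half of the values. Hence they differ in at least a $1/(2\lceil\log q\rceil)$ fraction of the bits.

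Let $T(w,Q)$ be the table whose $z$-th row is the encoding of the $z$-th triple of $(w,Q)$. It has $\tau=\rho(4v+2)\lceil\log q\rceil$ bits. Let $\Phi$ be a circuit that takes $(w,Q,T)$ as input, and accepts exactly when $Q$ is a valid list of $Dm$ coefficients and $T=T(w,Q)$. The circuit is satisfiable, and it does not depend on the polynomials $P_e$. The parts $w$ and $Q$ together have at most $2mv+Dm\lceil\log q\rceil\le\tau$ bits.

Computing $T(w,Q)$ takes $O(v)$ interpolations and evaluations on at most $\rho$ points, followed by $\rho$ evaluations on $4v+2$ points. By Fact~\ref{fact:fft}, we can take $\Phi$ of size $\rho v\polylog(q)$.

Apply Theorem~\ref{thm:pcpp} to $\Phi$. This gives $M_0\le\rho v\polylog(q)$ constraints on $(w,Q,T)$ and at most $aM_0$ auxiliary bits. The block system is now defined in three steps.
\begin{enumerate}
\item Each block receives $\rho/r$ whole rows of $T$. All the other bits are spread evenly over the blocks. Unused variables are added so that the blocks have a common length $\lambda\ge M_0/r$, as small as possible.
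\item A block is admissible if each row $z$ that it contains is the encoding of a triple that is good for $z$.
\item The list of constraints is repeated $\lfloor r\lambda/M_0\rfloor$ times and then padded to length $r\lambda$ with trivially true constraints. The padding takes at most half of the list.
\end{enumerate}
Set $\gamma=\varepsilon_0/(32\lceil\log q\rceil)$.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
\textbf{Size.} We have $q\le\poly(mvDr)$ and $\lambda\le(\rho/r)\,v\polylog(q)$, where $\rho/r\le1+2\Delta/r$. The sets $S_j$ are listed by trying all strings. Each $P_e$ has at most $4^v$ coefficients and $v\le\lambda$, so this takes time $2^{O(\lambda)}\poly(m,D,r)$.

\textbf{Completeness.} Take a satisfying $w$, the polynomial $Q$ from Lemma~\ref{lem:rows}, the table $T(w,Q)$, and the auxiliary bits from Theorem~\ref{thm:pcpp}.

\textbf{Soundness.} Suppose that the CSP is unsatisfiable. Consider an assignment with fewer than $\gamma r\le r/4$ inadmissible blocks, and let $(w,Q,T)$ be its input to $\Phi$. More than $3\rho/4$ rows of $T$ encode good triples.

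Let $(w',Q',T')$ be any input accepted by $\Phi$. By Lemma~\ref{lem:rows}, at most $\rho/2$ rows of $T'$ encode good triples. So in at least $\rho/4$ rows, $T$ and $T'$ encode different triples. They therefore differ in at least $\tau/(8\lceil\log q\rceil)$ bits. The input has at most $2\tau$ bits, so $(w,Q,T)$ has relative distance at least $1/(16\lceil\log q\rceil)$ from every accepted input. By Theorem~\ref{thm:pcpp}, the assignment violates at least a $2\gamma$ fraction of the $M_0$ constraints, and hence at least a $\gamma$ fraction of the padded list.
\end{proof}

\section{From Block Systems to the Two Dimensions}\label{sec:dim}

This section proves the following theorem.

\begin{theorem}\label{thm:dim}
Given an $(r,\lambda)$-block system, a rational $0<\gamma\le1$ and an integer $\alpha\ge1$, one can deterministically construct a universe $\cU$ and a class $\cC$ with the following properties, where $d=\lceil8r\log(\lambda+2)\rceil$.
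\begin{itemize}
\item (Size) The running time, and hence $N$, is at most $2^{(\lambda+\alpha r)\cdot\polylog(\alpha r\lambda/\gamma)\cdot\poly(1/\gamma)}$.
\item (Completeness) If the system is satisfiable, then $\VC(\cC)>\alpha d$.
\item (Soundness) If the system is $\gamma$-far, then $\LS(\cC)\le d$.
\end{itemize}
\end{theorem}

\subsection{A First Attempt and Its Two Defects}

Suppose that each element is an admissible value of one block. Suppose also that each concept samples some constraints, assigns the bits that they read, and contains only elements that agree with those bits.

The first defect was observed in~\cite{MR17}. A concept can exclude an element simply by disagreeing with it, so about $r$ elements may be shattered even in the NO case. We accept this loss and make the intended shattered set much larger than $r$. Each of its elements assigns several blocks, and any $r+3$ of the elements cover almost all blocks.

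The second defect concerns elements that give different values to the same block. Take an element in the target concept and flip one of its bits. If the result is admissible, then it is in the concept exactly when that bit was not sampled. An adversary can use such elements to query the sample, forcing mistakes while touching few blocks. The fingerprints below prevent this.

\subsection{The Final Reduction}

We need four ingredients.

\paragraph{Seeds}
Let $r'=\lceil\gamma r/4\rceil$. Let $\kappa\ge1$ be the least integer with $2^\kappa\ge r$ and $r'\kappa>\alpha d$, and put $t=r'\kappa$. Then
\begin{equation}\label{eq:kappa}
\kappa=O\big(\alpha\log(\lambda+2)/\gamma+\log r\big).
\end{equation}
Let $K$ be the field of size $2^\kappa$, and fix distinct $z_1,\dots,z_r\in K$. A \emph{seed} is a polynomial $\psi\in K[X]$ of degree less than $r'$. Writing the coefficients in binary gives a bijection $\psi\mapsto b(\psi)$ from the seeds to $\{0,1\}^t$.

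\paragraph{Tests}
Split the constraints into $r$ groups of size $\lambda$, and index each group by $[\lambda]$. Apply Lemma~\ref{lem:hit} with $\Omega=[\lambda]$, the family of all subsets of size at least $\gamma\lambda/4$, and $X=|K|$. We obtain sets $H_\eta\subseteq[\lambda]$ for $\eta\in K$, each of size at most $\lceil4\kappa/\gamma\rceil$, such that
\begin{equation}\label{eq:tests}
\text{every subset of $[\lambda]$ of size at least $\gamma\lambda/4$ is disjoint from $H_\eta$ for at most $\lambda+2$ values of $\eta$.}
\end{equation}
In group $g\in[r]$, the seed $\psi$ \emph{tests} the constraints indexed by $H_{\psi(z_g)}$. Let $V_j(\psi)\subseteq[\lambda]$ be the set of positions of block $j$ that are read by the constraints tested by $\psi$.

\paragraph{Bundles}
A constraint lies \emph{inside} $J\subseteq[r]$ if it reads only blocks in $J$. Call $J$ \emph{large} if it omits fewer than $\gamma r$ blocks and fewer than $\gamma r\lambda/2$ constraints fail to lie inside it.

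Let $\Omega$ be the set of pairs $\omega=(c,j)$, where $c$ is a constraint and $j\in[r]$. Let $\bl(\omega)$ consist of $j$ and the blocks read by $c$. If $J$ is not large, then $F_J=\{\omega:\bl(\omega)\not\subseteq J\}$ has size at least $\gamma|\Omega|/2$. Apply Lemma~\ref{lem:hit} to the family of these sets $F_J$, which has at most $2^r$ members, with $X=t$. Call the resulting sets $H'_1,\dots,H'_t$, and define the \emph{bundles}
\[ \Gamma(i)=\bigcup_{\omega\in H'_i}\bl(\omega)\qquad(i\in[t]). \]
Each bundle has $O((\log t)/\gamma)$ blocks. If $\Gamma(i)\subseteq J$, then $H'_i$ is disjoint from $F_J$. When $J$ is not large, this happens for at most $r+2$ indices $i$. Therefore
\begin{equation}\label{eq:bundles}
\text{$\textstyle\bigcup_{i\in I}\Gamma(i)$ is large for every $I\subseteq[t]$ with $|I|\ge r+3$.}
\end{equation}

\paragraph{Fingerprints}
List the subsets of $[\lambda]$ in order of size, breaking ties arbitrarily. If $V$ is the $i$-th subset in the list, let $p_V$ be the $i$-th prime. For $\sigma\in\{0,1\}^\lambda$, read also as an integer, define
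\[ \fp_V(\sigma)=\big(\sigma|_V,\ \sigma\bmod p_V\big)\in\{0,1\}^V\times\mathbb{Z}_{p_V}. \]

\begin{lemma}\label{lem:fp}
The set $\{0,1\}^V\times\mathbb{Z}_{p_V}$ has at most $4(\lambda+2)^{3|V|}$ members. If $\sigma\ne\sigma'$, then $\fp_V(\sigma)=\fp_V(\sigma')$ for at most $\lambda$ sets $V$.
\end{lemma}

\begin{proof}
The position of $V$ in the list is at most $(\lambda+1)^{|V|}$, and the $i$-th prime is at most $4i^2$. This gives the first claim. For the second, equality of fingerprints implies that $p_V$ divides $\sigma-\sigma'$. This is a nonzero integer of absolute value less than $2^\lambda$, so it has at most $\lambda$ prime divisors. Different sets $V$ have different primes.
\end{proof}

The reduction is shown in Figure~\ref{fig:red}.

\begin{figure}[h!]
\begin{framed}
Input: An $(r,\lambda)$-block system, and parameters $\gamma$ and $\alpha$.\\
Output: A universe $\cU$ and a concept class $\cC$.
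\begin{itemize}
\item There is an element $(i,\sigma)$ for every $i\in[t]$ and every tuple $\sigma=(\sigma_j)_{j\in\Gamma(i)}$ with $\sigma_j\in S_j$ for all $j\in\Gamma(i)$.
\item There is a concept $C_{\psi,y}$ for every seed $\psi$ and every tuple $y=(y_j)_{j\in[r]}$ such that
\begin{itemize}
\item $y_j\in\{0,1\}^{V_j(\psi)}\times\mathbb{Z}_{p_{V_j(\psi)}}$ for all $j$, and
\item the first components of the $y_j$ satisfy every constraint tested by $\psi$.
\end{itemize}
\item The element $(i,\sigma)$ belongs to $C_{\psi,y}$ if and only if
\[ b(\psi)_i=1\qquad\text{and}\qquad\fp_{V_j(\psi)}(\sigma_j)=y_j\ \text{ for all }j\in\Gamma(i). \]
\end{itemize}
\end{framed}
\caption{Reduction from block systems to both dimensions}\label{fig:red}
\end{figure}

\textbf{Size.} The bound on the bundles gives $\log|\cU|=O(\lambda(\log t)/\gamma)$. Every seed satisfies $\sum_j|V_j(\psi)|\le ar\lceil4\kappa/\gamma\rceil$. By Lemma~\ref{lem:fp}, the number of pairs $(\psi,y)$ to be examined has logarithm at most
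\[ t+2r+3ar\lceil4\kappa/\gamma\rceil\log(\lambda+2). \]
By~\eqref{eq:kappa} and $t\le r\kappa$, both quantities are within the exponent claimed in Theorem~\ref{thm:dim}. Every prime that we need is at most the bound just given on the number of pairs, so it can be found by a sieve. Constructing $K$ and applying Lemma~\ref{lem:hit} twice take time $\poly(2^\lambda,2^\kappa,2^r,1/\gamma)$.

\textbf{Completeness.} Let $(\sigma_1,\dots,\sigma_r)$ satisfy the system, and put $x_i=(i,(\sigma_j)_{j\in\Gamma(i)})\in\cU$. For every seed $\psi$, the choice $y_j=\fp_{V_j(\psi)}(\sigma_j)$ defines a concept. This concept contains $x_i$ exactly when $b(\psi)_i=1$. As $b$ is a bijection, $\{x_1,\dots,x_t\}$ is shattered, and $t>\alpha d$.

\subsection{Soundness}

Assume that the system is $\gamma$-far. We describe a learner that makes at most $d$ mistakes. Let $C_{\psi,y}$ be the target, and write $b=b(\psi)$ and $V_j=V_j(\psi)$. The learner does not know these. Its plan has three parts:
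\begin{enumerate}
\item Collect positive examples from $r+3$ different bundles.
\item Deduce from them that the seed lies in a short list.
\item Finish by halving on that list.
\end{enumerate}

Throughout, the learner keeps a set $I\subseteq[t]$, initially empty, and the set $J=\bigcup_{i\in I}\Gamma(i)$. For each $j\in J$ it keeps a \emph{reference value} $\sigma_j^*\in S_j$. To \emph{record} an element $(i,\sigma)$ of the target, it sets $\sigma^*_j=\sigma_j$ for each $j\in\Gamma(i)\setminus J$ and then adds $i$ to $I$. Reference values are never changed. By the definition of the concepts,
\begin{equation}\label{eq:inv}
b_i=1\ \text{ for all }i\in I,\qquad\qquad\fp_{V_j}(\sigma^*_j)=y_j\ \text{ for all }j\in J.
\end{equation}
Consequently, whenever $\Gamma(i)\subseteq J$,
\begin{equation}\label{eq:label}
(i,\sigma)\in C_{\psi,y}\iff b_i=1\ \text{ and }\ \fp_{V_j}(\sigma_j)=\fp_{V_j}(\sigma^*_j)\text{ for all }j\in\Gamma(i).
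\end{equation}

\subsubsection{Part I: Collecting Many Bundles}

\begin{lemma}\label{lem:phase1}
The learner can act so that it makes at most $2r+3+r\log\lambda$ mistakes on the rounds that begin with $|I|<r+3$.
\end{lemma}

\begin{proof}
The learner also keeps a set $J'\subseteq J$, and a set $\cV$ of candidates for the tuple $(V_j)_{j\in J'}$. The true tuple will always be in $\cV$. Initially $J'=\emptyset$, and $\cV$ contains just the empty tuple. On the element $(i,\sigma)$, the learner uses the first rule that applies.
\begin{enumerate}
\item If $i\notin I$, predict $0$. After a mistake, record the element.
\item If $\sigma_j\ne\sigma^*_j$ for some $j\in\Gamma(i)\setminus J'$, predict $0$. After a mistake, choose one such $j$. By~\eqref{eq:label}, $\fp_{V_j}(\sigma_j)=\fp_{V_j}(\sigma^*_j)$. By Lemma~\ref{lem:fp}, this leaves at most $\lambda$ possibilities for $V_j$. Add $j$ to $J'$, and extend each tuple in $\cV$ by each of these possibilities.
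\item Otherwise, $b_i=1$ and $\sigma_j=\sigma^*_j$ for all $j\in\Gamma(i)\setminus J'$. By~\eqref{eq:label}, the label is a known function of $(V_j)_{j\in J'}$. Predict the majority value of this function over $\cV$, and then discard the tuples that gave the wrong label.
\end{enumerate}
Each mistake under the first rule enlarges $I$, so there are at most $r+3$ of them. Each mistake under the second rule enlarges $J'$, so there are at most $r$ of them. The size of $\cV$ starts at $1$. It grows only after mistakes under the second rule, by a factor of at most $\lambda$ each time. Each mistake under the third rule at least halves it, and it never reaches $0$. So the third rule causes at most $r\log\lambda$ mistakes.
\end{proof}

\subsubsection{Part II: Few Seeds Remain}

\begin{lemma}\label{lem:seeds}
Once $|I|=r+3$, the learner can compute a list of at most $(\lambda+2)^{r'}$ seeds that contains $\psi$.
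\end{lemma}

\begin{proof}
By~\eqref{eq:bundles}, $J$ is large. Call a constraint \emph{bad} if it lies inside $J$ and the reference values violate it. The learner knows which constraints are bad.

Extend the reference values arbitrarily to the other blocks. The resulting assignment has fewer than $\gamma r$ inadmissible blocks. Since the system is $\gamma$-far, it violates at least $\gamma r\lambda$ constraints. Fewer than $\gamma r\lambda/2$ constraints fail to lie inside $J$, so at least $\gamma r\lambda/2$ constraints are bad.

Call a group \emph{heavy} if it contains at least $\gamma\lambda/4$ bad constraints. The other groups contain at most $\gamma r\lambda/4$ bad constraints in total. Each group has size $\lambda$, so there are at least $\gamma r/4$ heavy groups, and hence at least $r'$.

The seed $\psi$ tests no bad constraint. Indeed, a tested constraint reads only positions in the sets $V_j$, and it is satisfied by the bits in $y$. By~\eqref{eq:inv}, these bits agree with the reference values on the blocks in $J$. Thus, for each heavy group $g$, the set $H_{\psi(z_g)}$ avoids the bad constraints of that group. By~\eqref{eq:tests}, this leaves at most $\lambda+2$ possibilities for $\psi(z_g)$. Finally, $\psi$ is determined by its values at $r'$ points.
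\end{proof}

\subsubsection{Part III: Finishing the Learner}

\begin{proof}[Proof of soundness in Theorem~\ref{thm:dim}]
The learner follows Lemma~\ref{lem:phase1} until $|I|=r+3$, if that ever happens. It then computes the list of Lemma~\ref{lem:seeds}, and treats each later element $(i,\sigma)$ as follows.
\begin{itemize}
\item If $\Gamma(i)\not\subseteq J$, it predicts $0$, and records the element after a mistake. Each such mistake enlarges $J$, so there are at most $r$ of them.
\item If $\Gamma(i)\subseteq J$, then by~\eqref{eq:label} the label is a known function of the seed alone. The learner predicts the majority value over the list, and discards the seeds that gave the wrong label. This causes at most $r'\log(\lambda+2)$ mistakes.
\end{itemize}
Since $r'\le r$, the total number of mistakes is at most
\[ (2r+3+r\log\lambda)+r+r\log(\lambda+2)\le6r+2r\log(\lambda+2)\le d.\qedhere \]
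\end{proof}

\section{Putting Things Together}

Composing Theorems~\ref{thm:block} and~\ref{thm:dim} gives, for all integers $r,\alpha\ge1$, a deterministic reduction with gap $\alpha$ from polynomial CSPs with parameters $(m,v,D)$. Its running time is
\begin{equation}\label{eq:total}
2^{(v+Dmv/r+\alpha r)\cdot\polylog(mvDr\alpha)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
(a) We may assume $2\le k\le n$. Let $s=\lceil(k/\alpha)^{1/3}\rceil+1$ and $h=\lceil k/s\rceil$. Add $sh-k<s$ new vertices, each adjacent to all other vertices. The new graph has a clique of size $sh$ exactly when the old one has a clique of size $k$.

Name the vertices by strings of $\ell=O(\log n)$ bits. Let $\nu(x,x')$ be the multilinear polynomial that is $0$ when $x$ and $x'$ name adjacent vertices, and $1$ on all other Boolean inputs, including those with $x=x'$. Its degree is at most $2\ell$.

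The CSP has $s$ variables. Each is a list of $h$ names, so $v=h\ell$. For every two variables there is one constraint, whose polynomial is the sum of $\nu$ over the $\binom{2h}{2}$ pairs of positions in the two lists. This polynomial is multilinear of degree at most $D=2\ell$, and its Boolean values lie in $\{0,\dots,2h^2\}$. It vanishes on a Boolean input exactly when the $2h$ names form a clique. Since $s\ge2$, the CSP is satisfiable exactly when there is a clique of size $sh$.

Here $m=\binom s2$. Choose $r=Dm$. Using $\alpha\le k$,
\[ v+Dmv/r+\alpha r=O\big(\ell h+\alpha\ell s^2\big)=O\big(\ell\,\alpha^{1/3}k^{2/3}\big). \]
All parameters are at most $\poly(k\ell)$, so~\eqref{eq:total} gives the claim.

(b) Write the labels with $v=\ell=\lceil\log n\rceil$ bits. Let $P_e$ be the multilinear polynomial that is $0$ on the pairs allowed by constraint $e$, and $1$ on all other Boolean inputs. Take $D=2\ell$ and $r=\lceil\ell\sqrt{m/\alpha}\rceil$. Using $\alpha\le m$, we get $v+Dmv/r+\alpha r=O(\ell\sqrt{\alpha m})$, and~\eqref{eq:total} gives the claim.
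\end{proof}

In the remaining proofs, $\ell=\lceil\log n\rceil$. We suppose that one of the dimensions has a $(\log N)^\beta$-approximation running in time $N^{O((\log N)^\theta)}$. If a reduction with gap $\alpha$ runs in time $2^\Lambda$ and $\alpha\ge\Lambda^\beta$, we can then decide its input in time $2^{O(\Lambda^{1+\theta})}$.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
In Theorem~\ref{thm:red}(a) we can take $\Lambda=\alpha^{1/3}Y^{2/3}$, where $Y=k\,\ell^{3/2}\polylog(k\ell)$ does not depend on $\alpha$. Choose $\alpha=\lceil Y^{2\beta/(3-\beta)}\rceil$. Then $\alpha\ge\Lambda^\beta$ and $\Lambda=O(Y^{2/(3-\beta)})$.

If $\alpha>k$, then $k=O(\ell^{C})$ for a constant $C$, because $2\beta/(3-\beta)<1$. In this case exhaustive search takes time $2^{O(\ell^{C+1})}$. Otherwise the reduction applies, and we decide the instance in time $2^{O(Y^{2(1+\theta)/(3-\beta)})}$. Since $\theta<(1-\beta)/2$, the exponent of $Y$ is a constant less than $1$. The resulting algorithm contradicts Hypothesis~\ref{hyp:clique}.
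\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
In Theorem~\ref{thm:red}(b) we can take $\Lambda=\sqrt{\alpha Y}$, where $Y=m\,\ell^2\polylog(m\ell)$. Choose $\alpha=\lceil Y^{\beta/(2-\beta)}\rceil$. Then $\alpha\ge\Lambda^\beta$ and $\Lambda=O(Y^{1/(2-\beta)})$.

If $\alpha>m$, then $m$ is polynomial in $\ell$, and we use exhaustive search as above. Otherwise we decide the instance in time $2^{O(Y^{(1+\theta)/(2-\beta)})}$. Since $\theta<1-\beta$, this contradicts Hypothesis~\ref{hyp:csp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}(a)]
Take $k=\ell$. For a constant factor, apply Theorem~\ref{thm:red}(a) with constant $\alpha$. For the factor $(\log N)^\beta$, use the parameters from the proof of Theorem~\ref{thm:clique} with $\theta=0$. Now $Y=\ell^{5/2+o(1)}$ and $\alpha=\ell^{5\beta/(3-\beta)+o(1)}$. As $\beta<1/2$, we have $\alpha\le k$ for large $n$. The running time is $2^{O(\Lambda)}$ with $\Lambda=\ell^{5/(3-\beta)+o(1)}=\ell\cdot\ell^{(2+\beta)/(3-\beta)+o(1)}$.
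\end{proof}

Part (b) of Theorem~\ref{thm:log} is proved in Appendix~\ref{app:alg}.

\section{Conclusion and Open Questions}

Under Hypothesis~\ref{hyp:csp}, truncated exhaustive search has the optimal exponent for both dimensions, at every ratio $(\log N)^\beta$ with $0<\beta<1$. Hypothesis~\ref{hyp:clique} already rules out all these ratios in polynomial time. The reductions are deterministic.

Two gaps remain. First, from Clique we obtain only the square root of the optimal exponent. The loss comes from the $\binom s2$ pairs of groups, and we do not know whether $\alpha^{1/3}k^{2/3}$ in Theorem~\ref{thm:red}(a) can be replaced by $\sqrt{\alpha k}$. Second, we do not know whether a polynomial-time constant-factor approximation of the VC Dimension would put \textsc{Log-Clique} in polynomial time, or would imply $\mathsf{FPT}=\mathsf{W}[1]$. One obstacle in our approach is that an arbitrary table has degree about $\log n$. This forces about $\log n$ rows for each constraint in Section~\ref{sec:block}.

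\begin{thebibliography}{BGH{\etalchar{+}}06}
\providecommand{\etalchar}[1]{$^{#1}$}
\small
\bibitem[AIM14]{AIM14} S.~Aaronson, R.~Impagliazzo, and D.~Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.
\bibitem[Ant26]{Ant26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem[BF90]{BF90} D.~Beaver and J.~Feigenbaum. Hiding instances in multioracle queries. In \emph{STACS}, 1990.
\bibitem[BFLS91]{BFLS91} L.~Babai, L.~Fortnow, L.~Levin, and M.~Szegedy. Checking computations in polylogarithmic time. In \emph{STOC}, 1991.
\bibitem[BGHSV06]{BGHSV06} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.}, 36(4), 2006.
\bibitem[BS08]{BS08} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 38(2), 2008.
\bibitem[CLZ26]{CLZ26} Y.~Chen, B.~Laekhanukit, and Y.~Zheng. Subspace recovery and polynomial inapproximability of parameterized $k$-Clique. arXiv:2612.22155, 2026.
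\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.
\bibitem[DR06]{DR06} I.~Dinur and O.~Reingold. Assignment testers: Towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 36(4), 2006.
\bibitem[FK97]{FK97} U.~Feige and J.~Kilian. On limited versus polynomial nondeterminism. \emph{Chicago J. Theor. Comput. Sci.}, 1997.
\bibitem[FL98]{FL98} M.~Frances and A.~Litman. Optimal mistake bound learning is hard. \emph{Inf. Comput.}, 144(1), 1998.
\bibitem[GG13]{GG13} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.
\bibitem[GGPR13]{GGPR13} R.~Gennaro, C.~Gentry, B.~Parno, and M.~Raykova. Quadratic span programs and succinct NIZKs without PCPs. In \emph{EUROCRYPT}, 2013.
\bibitem[GLRSW24]{GLRSW24} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Almost optimal time lower bound for approximating parameterized Clique, CSP, and more, under ETH. arXiv:2404.08870, 2024.
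\bibitem[KLM19]{KLM19} Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 66(5), 2019.
\bibitem[Lit88]{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.
\bibitem[Man23]{Man23} P.~Manurangsi. Improved inapproximability of VC dimension and Littlestone's dimension via (unbalanced) biclique. In \emph{ITCS}, 2023. arXiv:2211.01443.
\bibitem[MIT26]{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem[MR17]{MR17} P.~Manurangsi and A.~Rubinstein. Inapproximability of VC dimension and Littlestone's dimension. In \emph{COLT}, 2017. arXiv:1705.09517.
\bibitem[MU02]{MU02} E.~Mossel and C.~Umans. On the complexity of approximating the VC dimension. \emph{J. Comput. Syst. Sci.}, 65(4), 2002.
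\bibitem[Ope26]{Ope26} OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
\bibitem[PY96]{PY96} C.~H. Papadimitriou and M.~Yannakakis. On limited nondeterminism and the complexity of the V-C dimension. \emph{J. Comput. Syst. Sci.}, 53(2), 1996.
\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13(1), 1972.
\bibitem[SH90]{SH90} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 23, 1990.
\bibitem[VC71]{VC71} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16(2), 1971.
\bibitem[Wil05]{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.}, 348(2--3), 2005.
\end{thebibliography}

\appendix

\section{Approximating the VC Dimension with a Clique Algorithm}\label{app:alg}

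\begin{proof}[Proof of Theorem~\ref{thm:log}(b)]
Let $c=1-H(1/(2+\varepsilon))>0$, where $H$ is the binary entropy function, and let $M=\lceil3(\log N)/c\rceil$. For each integer $1\le t\le\log N$, draw independent uniform patterns $\pi_1,\dots,\pi_M\in\{0,1\}^t$. Say that $t$ is \emph{accepted} if there are $x_1,\dots,x_t\in\cU$ and $C_1,\dots,C_M\in\cC$ such that, for all $i$ and $j$, we have $x_i\in C_j$ exactly when $\pi_j(i)=1$.

If $\VC(\cC)\ge t$, then $t$ is accepted. Suppose instead that $\VC(\cC)\le t/(2+\varepsilon)$. By Sauer's lemma~\cite{Sau72}, the class realizes at most $\sum_{i\le t/(2+\varepsilon)}\binom ti\le2^{(1-c)t}$ patterns on any $t$-tuple of elements. A union bound over the tuples shows that $t$ is accepted with probability at most $N^t2^{-ctM}\le N^{-2}$. Let $t^*$ be the largest accepted value, or $0$ if there is none. With probability at least $1-1/N$, the number $t^*/(2+\varepsilon)$ is a $(2+\varepsilon)$-approximation of $\VC(\cC)$.

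It remains to decide acceptance. Form a graph with parts $\{i\}\times\cU$ for $i\in[t]$ and $\{j\}\times\cC$ for $j\in[M]$. Join $(i,x)$ to $(j,C)$ if the membership of $x$ in $C$ matches $\pi_j(i)$. Join all other pairs of vertices from different parts. Then $t$ is accepted exactly when the graph has a clique of size $k=t+M=O_\varepsilon(\log N)$.

The graph has at most $kN$ vertices. Let $k'=\max(k,\lceil\log(2kN)\rceil)$. Add $k'-k$ vertices adjacent to all others, and then add isolated vertices until there are $2^{k'}=N^{O_\varepsilon(1)}$ vertices in total. The result is an equivalent instance of \textsc{Log-Clique}. We solve it with the assumed algorithm, repeated enough times to make its error negligible.
\end{proof}

\end{document}
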